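\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\tangle}{\tilde\angle}
\newcommand{\no}{\noindent}

\begin{document}

\title{Curvature of Extremal Subsets in Leaf Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every stratum of the leaf space of a singular Riemannian foliation, of any codimension, completes to an Alexandrov space with the lower curvature bound of the leaf space. The same bound holds for closed extremal submanifolds of codimension two, and fails for those of codimension three. Both results come from a criterion that decides exactly which unions of strata have a lower curvature bound.
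\end{abstract}

\maketitle

Perelman and Petrunin asked in \cite[\S 6.1]{PP} whether a primitive extremal subset of an Alexandrov space has curvature bounded below in its length metric. The model case is the boundary. It was settled for convex sets in Riemannian manifolds in \cite{AKP}, for leaf spaces by Grove, Moreno and Petersen \cite{GMP}, and recently for all finite dimensional Alexandrov spaces by Lebedeva \cite{Le}. In the other direction, Petrunin \cite{Pe} gave a counterexample in codimension three.

Here we extend the theorem of \cite{GMP} from the boundary to subsets of arbitrary codimension. Throughout, $X=M/\F$ is the leaf space of a singular Riemannian foliation (SRF) with closed leaves on a closed Riemannian manifold, for instance an orbit space, and $\curv X\ge\kappa$. The number $\kappa$ need not be a curvature bound for $M$. The extremal subsets of $X$ are the closed unions of strata, and the primitive ones are the closures of single strata. If $U$ is a connected union of strata, $\hat U$ denotes the completion of $U$ in its length metric.

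\begin{main}
Let $U$ be a stratum of $X$ of dimension at least two and of any codimension. Then $\hat U$ is an Alexandrov space with $\curv\hat U\ge\kappa$.
\end{main}

So for leaf spaces the question of Perelman and Petrunin has a positive answer, with the best possible bound, once the sheets of a primitive extremal subset are separated where they touch.

A boundary usually consists of several faces joined along corners. The corresponding statement holds one codimension further.

\begin{main}
Let $E\subset X$ be a connected extremal subset of codimension two and dimension at least two. If $E$ is a topological manifold without boundary, or just a homology manifold, then $E$ with its length metric is an Alexandrov space with $\curv E\ge\kappa$.
\end{main}

Both theorems are instances of a criterion in terms of the \emph{iterated links} of $U$, which are defined in Section 1. For a closed set these are just its iterated spaces of directions.

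\begin{main}
For a connected union of strata $U\subset X$ of dimension at least two, the following are equivalent.
\begin{enumerate}
\item $\hat U$ has some lower curvature bound.
\item $\curv\hat U\ge\kappa$.
\item Every iterated link of $U$ is connected or consists of two points, and every one-dimensional iterated link is an arc of length $\le\pi$ or a circle of length $\le2\pi$.
\end{enumerate}
\end{main}

The following examples show that Theorems A and B are sharp.

\smallskip
$\bullet$ The completion cannot be replaced by the closure. Let $T=\R^2/\Z^2$ and $a=(\frac12,0)$. Divide $T\times T$ by the finite group generated by $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(y,x+a)$. The tori $\{0\}\times T$ and $T\times\{0\}$ project onto the closure of one and the same stratum. The isotropy group of $(0,0)$ is $\Z_2^2$, so near its image this closure consists of two cones with a common vertex.

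\smallskip
$\bullet$ Let $\Z_2^{c+2}$ act on $\Sph^{c+2}\subset\R^{c+3}$ by changing the signs of the first $c+2$ coordinates. The quotient is the suspension of a spherical simplex whose edges all have length $\pi/2$. Suspending a closed edge path through all the vertices gives an extremal $2$-sphere of codimension $c$ with a link of length $(c+2)\pi/2$. For $c\ge3$ it has no lower curvature bound; compare \cite{Pe}. For $c=2$, suspending a path of three edges shows that $E$ may not have boundary in Theorem B.

\smallskip
As in \cite{GMP}, we argue by induction on spaces of directions. The lens rigidity used there is not available, since in higher codimension a link of length exactly $2\pi$ can have many corners. We replace it by a comparison lemma that treats all points alike. The length estimate needed for Theorem B combines three ideas from elsewhere: branched covers along extremal curves as in Grove and Wilking \cite{GW}, smoothing followed by Ricci flow as in \cite{LMPS}, and the expanding solitons of Deruelle \cite{De}. Theorems A and C do not depend on these, and \cite{Le} is not used. We do not know whether Theorem B holds in every Alexandrov space.

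For standard facts of Alexandrov geometry we refer to \cite{BGP} and \cite{AKP2}.

\section{Preliminaries}

We allow the leaves of $\F$ to be disconnected. That is, we may divide further by a group of isometries that permutes the leaves and acts on the leaf space through a finite group. With this convention, spaces of directions of leaf spaces are again leaf spaces.

Fix $p\in X$ and a point $x$ of the corresponding leaf. Let $V$ be the normal space to the leaf at $x$, and $\F_x$ the infinitesimal foliation of $V$, with the holonomy included. The point leaves of $\F_x$ form a subspace $V_0$, which is the maximal Euclidean factor of $T_pX=V/\F_x$. We call $\dim V_0$ the \emph{rank} of $p$. The \emph{strata} are the components of the sets of constant rank. The facts below follow from the slice theorem \cite{MR} and from \cite[Theorems 1.3 and 1.6]{KL}; see also \cite[Section 1]{GMP}.

\smallskip
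$\bullet$ The space of directions $S_pX$ is the leaf space of $\F_x$ on the unit sphere of $V$.

$\bullet$ For small $r$, the map $\exp_p$ is a homeomorphism from the $r$-ball of $T_pX$ onto $B(p,r)$, and it takes radial segments to shortest paths.

$\bullet$ For $\xi\in S_pX$ and $0<t<r$, the rank of $\exp_p(t\xi)$ is one more than the rank of $\xi$ in $S_pX$.

$\bullet$ There are finitely many strata. Each is a locally convex manifold whose dimension is its rank. Its closure is the smallest extremal subset containing any one of its points.

\smallskip
We also need a description of the metric near $p$. Write $g_0$ for the Euclidean metric of $V$, and $g^*$ for the cometric of a metric $g$.

\begin{lem}\label{slice}
On a small ball $B\subset V$ there is a smooth metric $g'=g_0+O(|v|^2)$ for which $\F_x$ is a SRF, and for which $\exp_p\colon(B,g')/\F_x\to X$ preserves lengths. If $\F_x$ is also a SRF for a metric $g_1$, and $\chi\colon B\to[0,1]$ is a smooth function of $|v|$, then $\F_x$ is a SRF for the cometric $\chi g_1^*+(1-\chi)g'^*$.
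\end{lem}

\begin{proof}
The slice theorem gives a chart $D\times B$ about $x$ in which $\{0\}\times B=\exp_x(B)$ and the plaques are the products of $D$ with the components of the leaves of $\F_x$. The two factors are orthogonal at $x$. Let $g'^*$ be the $BB$-block of the cometric of $M$ along $\{0\}\times B$. The mixed block of the metric is $O(|v|)$, and the $BB$-block of the metric is $g_0+O(|v|^2)$. Hence $g'=g_0+O(|v|^2)$.

Let $Z\subset T^*B$ be the closed set of covectors that annihilate the leaves. A metric makes $\F_x$ Riemannian exactly when its geodesic flow preserves $Z$. By \cite[Th\'eor\`eme 2.1]{Bo}, the flow of a smooth vector field preserves $Z$ if and only if the field is orthogonal to all exterior normals of $Z$. This is a pointwise linear condition on the field.

By Hamilton's equations, the geodesic field of $g'$ is the $T^*B$-component of the geodesic field of $M$ over $\{0\}\times B$, at covectors that vanish on $TD$. Since $\F$ is Riemannian, this field satisfies the condition. The Hamiltonian field of $\chi$ satisfies it too, because its flow adds multiples of $d\chi$. The geodesic field of $\chi g_1^*+(1-\chi)g'^*$ is a pointwise linear combination of these two fields and the geodesic field of $g_1$. Thus both metrics make $\F_x$ Riemannian.

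Finally, the differential of a basic function has the same norm for $g'$ as in $M$. So the two quotient metrics agree on the principal stratum, which is dense and convex, and hence they agree everywhere near $p$.
\end{proof}

Let $U$ be a connected union of strata that is not a point. For $p$ in the closure of $U$, put
\[
U_p=\{\xi\in S_pX:\ \exp_p(t\xi)\in U\text{ for small }t>0\}.
\]
This is a union of strata of $S_pX$. If $p\in U$, the \emph{link} of $U$ at $p$ is $U_p$. If $p\notin U$, the links at $p$ are the components of $U_p$. The \emph{iterated links} are the links of $U$, the links of those links that are connected and not points, and so on. Each of them lies in a leaf space of a round sphere.

For a link $\Lambda$, let $K_\kappa(\hat\Lambda)$ be the $\kappa$-cone over its completion. As usual, distances in $\hat\Lambda$ are cut off at $\pi$ in forming the cone. Let $\Pi\colon\hat U\to X$ be the natural short (that is, $1$-Lipschitz) map.

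\begin{lem}\label{cones}
The space $\hat U$ is compact and geodesic. Each $y\in\hat U$ corresponds to a link $\Lambda$ at $p=\Pi(y)$, and every link occurs in this way. For small $r$, the map $\exp_p$ induces a short map $e_y$ from the $r$-ball about the vertex of $K_\kappa(\hat\Lambda)$ onto $B(y,r)$, and
\begin{equation}\label{radial}
|y\,e_y(v)|=|v|=|\Pi(y)\,\Pi(e_y(v))|.
\end{equation}
The tangent cone of $\hat U$ at $y$ is $K_0(\hat\Lambda)$.
\end{lem}

\begin{proof}
By induction on $\dim X$, the finitely many components of $U_p$ have compact completions. The set $U\cap B(p,r)$ is the image under $\exp_p$ of a truncated cone over $U_p$, with the vertex included exactly when $p\in U$. Its components therefore correspond to the links at $p$, and each is connected by rectifiable curves.

By hinge comparison, $\exp_p$ is short on the $r$-ball of $K_\kappa(S_pX)$. So it does not increase the length of curves in the cone over $\Lambda$, and it extends to a short map $e_y$ of the completions. Here $y$ is the image of the vertex. Since $e_y$ and $\Pi$ are short and radial segments are shortest in $X$, we get \eqref{radial}.

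A curve in $U$ that stays in $B(p,r)$ stays in one component of $U\cap B(p,r)$. Together with the compactness of $\hat\Lambda$, this shows that $e_y$ is onto $B(y,r)$. Cover the closure of $U$ by finitely many balls $B(p,r/2)$. Then $\hat U$ is covered by finitely many compact images under the maps $e_y$. Hence it is a compact length space, and each of its points arises as above.

By Lemma \ref{slice}, $\exp_p$ changes lengths in the $r$-ball of $T_pX$ by a factor $1+O(r^2)$. This gives the last claim.
\end{proof}

\section{Short arcs and short circles}

In this section $\Sigma=\Sph^m/\F$ is a leaf space of the unit sphere, and $P\colon\Sph^m\to\Sigma$ is the projection. We prove the two length estimates that start the induction. The first is elementary and holds in all dimensions.

\begin{lem}\label{edge}
A one-dimensional stratum of $\Sigma$ is a circle of length $\le2\pi$ or an arc of length $\le\pi$.
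\end{lem}

\begin{proof}
Parametrize the stratum by arc length as $\bar c$, periodically if it is a circle. The curve $\bar c$ is locally shortest, so each horizontal lift of it runs along a great circle. If the stratum is a circle, $\bar c$ is therefore $2\pi$-periodic, and its length is at most $2\pi$.

Otherwise $\bar c$ extends to an interval $[0,\ell]$, and $\bar c(0)$ has rank zero. Suppose that $\ell>\pi$, and put $L_t=P^{-1}(\bar c(t))$. There is a lift through every point of every $L_t$, so $L_{t+\pi}=-L_t$ for small $t\ge0$. Fix a lift $c$ and extend it to a full great circle. For small $s>0$,
\[
\dist(c(-s),L_s)=\dist(c(\pi-s),L_{\pi+s})=2s,
\]
because $\bar c$ is shortest near $\pi$. Thus $P\circ c|_{[-s,s]}$ is a shortest path through $\bar c(0)$. The tangent cone at this point then contains a line, which contradicts rank zero.
\end{proof}

The second estimate concerns circles that may pass through several strata.

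\begin{thm}\label{circle}
If $\dim\Sigma=3$ and the circle $\gamma\subset\Sigma$ is a union of strata, then $\gamma$ has length at most $2\pi$.
\end{thm}

We will reduce this to a statement about smooth manifolds, whose proof rests on \cite[Theorem 1.3]{De}.

\begin{thm}[Deruelle]\label{der}
Let $(Q,h)$ be a closed simply connected Riemannian manifold with curvature operator $\ge1$. Then there is a unique expanding gradient Ricci soliton $N$ with nonnegative curvature operator that is asymptotic to the cone $dr^2+r^2h$.
\end{thm}

Here $N$ is complete, and the complement of a compact set is identified with $\{r>R\}\times Q$ so that the difference of the two metrics tends to zero. We use the theorem in its equivariant form: a finite group of isometries of $h$ extends to $N$, compatibly with this identification. The uniqueness is applied in this way, to a group containing reflections, in \cite{La}. See also the proof of \cite[Theorem 6.1]{GS}, where Deruelle's continuity argument is carried out equivariantly, there for a free action.

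\begin{lem}\label{fixed}
Let $Q$ be a closed Riemannian $3$-manifold with $\sec\ge1$. If a circle $\gamma$ is a component of the fixed set of an isometric involution $\iota$, then its length $L$ is at most $2\pi$.
\end{lem}

\begin{proof}
Lift $\iota$ to the universal cover so that it fixes a point over $\gamma$. The fixed circle through this point covers $\gamma$, so we may assume that $Q$ is simply connected. In dimension three, $\sec\ge1$ means that the curvature operator is $\ge1$. Extend $\iota$ to the soliton $N$ of Theorem \ref{der}.

One component of the fixed set in $N$ is a complete totally geodesic surface with an end asymptotic to the cone over $\gamma$. Its balls of radius $R$ about a base point have area at least $(1-o(1))LR^2/2$. Its curvature is nonnegative, so these areas are at most $\pi R^2$.
\end{proof}

It is enough to have the curvature bound in an integral sense. Let $\lambda$ denote the smallest sectional curvature at a point.

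\begin{lem}\label{flow}
Let $Q_i$ be closed Riemannian $3$-manifolds, each with an isometric involution whose fixed set is a circle $\gamma_i$. Suppose that
\begin{equation}\label{bounds}
\lambda\ge-C,\qquad \diam Q_i\le C,\qquad \vol Q_i\ge 1/C,\qquad \int_{Q_i}(1-\lambda)_+\to0 .
\end{equation}
Fix $J$, and let $x^i_1,\dots,x^i_J,x^i_{J+1}=x^i_1$ lie on $\gamma_i$ in cyclic order. Then $\limsup_i\sum_j|x^i_jx^i_{j+1}|\le2\pi$.
\end{lem}

\begin{proof}
Constants below are independent of $i$. By Bishop--Gromov, unit balls have volume bounded below. By \cite[Theorem 1.9]{Si} and \cite[Theorem 1]{BCW}, the Ricci flows starting at the $Q_i$ exist on a common interval $[0,T]$ and satisfy
\[
\lambda\ge-C,\qquad |\mathrm{Rm}|\le C/t,\qquad \vol B_t(x,1)\ge1/C,\qquad d_t\ge d_0-C\sqrt t .
\]
The involutions remain isometries.

Let $\lambda\le\mu\le\nu$ be the principal sectional curvatures, so that the scalar curvature is $R=2(\lambda+\mu+\nu)$. In the barrier sense, and hence weakly,
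\[
\partial_t\lambda\ge\Delta\lambda+2(\lambda^2+\mu\nu).
\]
If $\mu\nu<0$, then $\lambda\le\mu<0<\nu$, and so $-2\mu\nu\le2\nu(1-\lambda)\le(R+C)(1-\lambda)$. Thus in all cases $u=(1-\lambda)_+$ satisfies $\partial_tu\le\Delta u+(R+C)u$. The volume form evolves by the factor $-R$, so $\frac d{dt}\int u\le C\int u$.

Fix $t>0$. Then $\int u(\cdot,t)\to0$ as $i\to\infty$. By Shi's estimates the functions $u(\cdot,t)$ are uniformly Lipschitz, and the manifolds are noncollapsed. Hence $\sup u(\cdot,t)\to0$. By Lemma \ref{fixed}, $\gamma_i$ has length at most $2\pi+o(1)$ at time $t$. The upper limit in question is therefore at most $2\pi+CJ\sqrt t$. Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Choose finitely many \emph{vertices} in $\Sigma$ that include all points of rank zero and cut the one-dimensional strata into \emph{edges} of length $<\pi$. Away from the vertices all strata have codimension at most two, so $\Sigma$ is a Riemannian orbifold there \cite[Theorem 1.4]{LT}.

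Double $\Sigma$ if it has boundary. If the result is not orientable, take its ramified orientation cover \cite{HS}. Then take the universal cover. Each step preserves $\curv\ge1$, and we arrive at a closed simply connected $3$-manifold $\Sigma'$. Away from the vertices it is an orbifold covering of $\Sigma$, and it is singular only along the edges, where the cone angles are of the form $2\pi/j$, $j\ge2$.

The preimage of $\gamma$ contains a circle that covers $\gamma$. For the ramified cover, if $\gamma$ meets branch points, take one lift of each arc between consecutive ones. Let $Q\to\Sigma'$ be the double cover branched along this circle. All cone angles of $Q$ are at most $2\pi$. The deck involution $\iota$ fixes precisely a circle $\gamma'$, which is at least as long as $\gamma$.

We will construct smooth $\iota$-invariant metrics on $Q$ that satisfy \eqref{bounds}. Outside arbitrarily small neighborhoods of the vertices, they will lie between $1-o(1)$ times and $C$ times the original metric, and the neighborhoods will have arbitrarily small diameter in both metrics. Lemma \ref{flow} then bounds by $2\pi$ the length of every polygon inscribed in $\gamma'$ with corners away from the vertices. This proves the theorem.

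There are four steps. The parameters of each step are chosen small in terms of those of the earlier steps, and $C$ is independent of all of them.

\smallskip
\emph{Step 1: conical vertices.} At each vertex $p\in\Sigma$ apply Lemma \ref{slice} with $g_1$ the round metric in normal coordinates. Take $\chi=\chi_0(|v|/\delta)$, equal to $1$ for $|v|\le\delta$ and to $0$ for $|v|\ge2\delta$. Since $g_1-g'=O(|v|^2)$, the new metrics on $B$ are bounded in $C^2$ uniformly in $\delta$. By O'Neill's formula the new quotient metric has $\lambda\ge-C$.

This metric is $(1+O(\delta^2))$-bi-Lipschitz to the old one, and radial lengths are unchanged. On $B(p,\delta)$ it is the spherical cone $dr^2+\sin^2r\,h$ over $S_pX$, where now $X=\Sigma$. So $\lambda\ge1$ except on a set of volume $O(\delta^3)$. By \cite{LT} the quotient is still an orbifold away from the vertices. The cone angles are constant along edges, so they are unchanged. Lift the new metric to $\Sigma'$.

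In the next two steps the metric remains a spherical cone on each $\delta$-ball. For such a cone,
\[
\lambda=\min\{1,\,1+(K_h-1)/\sin^2r\},
\]
where $K_h$ is the Gauss curvature of $h$.

\smallskip
\emph{Step 2: round edges.} Along an edge of $\Sigma'$ of length $\ell$, take Fermi coordinates $(t,\rho,\theta)$ in an orbifold chart. Independently of $\delta$, fix a smooth function $w>0$ on $(0,\ell)$ that equals $\sin t$ near $0$ and $\sin(\ell-t)$ near $\ell$. Put $s=\tan\rho/w(t)$. In the cone at either end, $s=\tan\psi$, where $\psi$ is the angle to the edge at the vertex.

The metric $g$ and the round metric $\hat g=d\rho^2+\cos^2\!\rho\,dt^2+\sin^2\!\rho\,d\theta^2$ agree to first order along the edge. Take a logarithmic cutoff $\chi(s)$ that equals $1$ near $0$, is supported in $s<\varepsilon$, and satisfies $|s\chi'|+|s^2\chi''|\le\varepsilon$. Replace $g$ by $g+\chi(\hat g-g)$.

Outside the $\delta/2$-balls, the new curvature tensor differs by $o(1)$ from a convex combination of those of $g$ and $\hat g$. Inside the $\delta$-balls, $g$ and $\hat g$ are both cones and $\chi$ depends only on $\psi$. So the new metric is a cone there, and the same estimate applied to the links gives $K_h\ge1-o(1)$. Lift this metric to $Q$.

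\smallskip
\emph{Step 3: smoothing the edges.} Near an edge of $Q$ with cone angle $2\pi\beta<2\pi$, the metric is now
\[
d\rho^2+\cos^2\!\rho\,dt^2+f^2d\theta^2,\qquad f=\beta z,\quad z=\sin\rho,\quad\theta\in\R/2\pi\Z .
\]
Fix a smooth concave function $\phi$ on $[0,\infty)$ with $\phi(u)=u$ near $0$ and $\phi(u)=\beta u+c$ for $u\ge1$. Fix a cutoff $\chi_1(s)$ that equals $1$ near $0$ and is supported where the metric has the form above. With $W=\varepsilon_1w(t)\cos\rho$, replace $f$ by
\[
\beta z+\chi_1\cdot\big(W\phi(z/W)-\beta z\big).
\]
The new $f$ satisfies $\beta z\le f\le z$, and it equals $z$ near the edge. So the metric becomes smooth along the edge. It remains a cone on the $\delta$-balls, since $f/\sin r$ depends only on $\psi$ there.

Where $\chi_1\ne1$, we have added $c\chi_1W$. This changes the curvature by $o(1)$ outside the $\delta/2$-balls, and it changes $K_h$ by $o(1)$.

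Where $\chi_1=1$, regard the $(t,\rho)$-surface as part of $\Sph^2\subset\R^3$, and extend $z,W,f$ homogeneously of degree one. With $u=z/W$, the Euclidean Hessian is
\[
\Hess f=\frac{\phi''(u)}W\,(dz-u\,dW)^2+(\phi-u\phi')\Hess W .
\]
In the warped product, $\lambda$ is the minimum of $1$ and the numbers $1-\Hess f(v,v)/f$, for unit vectors $v$ tangent to $\Sph^2$. The first term of $\Hess f$ is nonpositive. Near the ends of the edge $W$ is linear, so $\lambda\ge1$ there. Elsewhere $|\Hess W|\le C\varepsilon_1$ and $W\ge\varepsilon_1/C$. Moreover $0\le\phi-u\phi'\le c$, and this factor vanishes for small $u$. Hence
\[
\lambda\ge1-C\varepsilon_1/(\varepsilon_1+z).
\]
The error is bounded by $C$ and tends to zero in $L^1$. We make the same choices on edges interchanged by $\iota$.

\smallskip
\emph{Step 4: smoothing the vertices.} Each link is now a smooth sphere with $K_h\ge1-\eta$, where $\eta$ is as small as we please compared with $\delta$. Multiply $\sin r$ by a factor that passes from $1$ to $1-\eta$ as $r$ decreases from $\delta$ to $\delta/2$. This changes the curvature by $o(1)$ on the transition region. Inside it we get the cone over $h'=(1-\eta)^2h$, and $K_{h'}>1$. On a much smaller ball, interpolate from $\sin r$ to $r$. Since $\sin r-r=O(r^3)$, this keeps $\lambda\ge-C$.

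The sphere $h'$ embeds isometrically in $\Sph^3$ as a smooth strictly convex surface \cite{Po}, uniquely up to congruence \cite{dCW}. Hence $dr^2+r^2h'$ is the boundary of a convex cone in $\R^4$. If $\iota$ fixes the vertex, it extends to an orthogonal map preserving this cone. Over a suitable invariant hyperplane, the boundary is the graph of a convex function $F$ that is smooth and positive away from the origin.

Replace $F$ by $\Theta\circ F$, where $\Theta$ is smooth, convex and nondecreasing, is constant near $0$, and is the identity outside a tiny interval. The graph becomes smooth and has $\lambda\ge0$. It is still invariant, and it is changed only on a set of arbitrarily small diameter and volume. Vertices interchanged by $\iota$ are treated in the same way.

\smallskip
Letting $\delta\to0$, with the other parameters chosen accordingly, we obtain the required metrics.
\end{proof}

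\section{Intrinsic comparison}

We now pass from links to curvature bounds. Let $\side(a,b,\alpha)$ be the third side of the hinge with sides $a,b$ and angle $\alpha$ in the $\kappa$-plane. Let $\tangle(z;q,x)$ be the comparison angle at $z$. If $\kappa>0$, we only consider distances, and radii $r_y$, smaller than $\pi/(4\sqrt\kappa)$.

Let $Y$ be a compact geodesic space with the following data at each $y\in Y$:

\smallskip
$\bullet$ a compact geodesic space $(\Lambda_y,\angle)$ in which every triangle has perimeter at most $2\pi$;

$\bullet$ a short map $e_y$ from the $r_y$-ball about the vertex of $K_\kappa(\Lambda_y)$ onto $B(y,r_y)$, with $|y\,e_y(v)|=|v|$.

\smallskip
\no If $\angle(u,u')=\pi$ in $\Lambda_y$, then $\angle(u,\xi)+\angle(\xi,u')=\pi$ for every $\xi$. In particular, antipodes are unique. We say that $z\ne q$ is \emph{$q$-good}, with direction $u\in\Lambda_z$, if
\begin{equation}\label{good}
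|q\,e_z(a\xi)|\le\side(|qz|,a,\angle(u,\xi))
\end{equation}
for all $\xi\in\Lambda_z$ and all $a$ below some positive threshold. Equivalently, $\tangle(z;q,e_z(a\xi))\le\angle(u,\xi)$.

\begin{lem}\label{compare}
If for each $y$ all points of $B(y,r_y)\setminus\{y\}$ are $y$-good, then $Y$ has curvature $\ge\kappa$ locally.
\end{lem}

The point is that no lower bound on the radii $r_y$ is assumed.

\begin{proof}
Let $\sigma$ be a shortest path starting at $q$. Let $p,z$ be distinct points of $\sigma$, different from $q$, with $s=|pz|<r_p$. By hypothesis $z$ is $p$-good. We prove two claims.

\smallskip
\emph{If $p$ lies between $q$ and $z$, and $p$ is $q$-good, then $z$ is $q$-good.}

Let $u$ be the direction in \eqref{good} at $p$, and write $z=e_p(s\zeta)$. The point $e_p(a\zeta)$ is within $s-a$ of $z$, so its distance from $q$ is at least $|qp|+a$. Hence $\angle(u,\zeta)=\pi$.

Let $x=e_p(b\xi)$ be close to $z$, and put $\psi=\tangle(p;z,x)$. Since $e_p$ is short, $\psi\le\angle(\zeta,\xi)$, and so $\angle(u,\xi)\le\pi-\psi$.

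In the $\kappa$-plane, place $\tilde q,\tilde p,\tilde z$ on a geodesic at the same distances as $q,p,z$. Take $\tilde x$ with $|\tilde p\tilde x|=b$ and $|\tilde z\tilde x|=|zx|$. Let $\tilde y$ be the point of the segment $\tilde q\tilde x$ nearest to $\tilde p$, and let $a=|\tilde p\tilde y|$. The segment $\tilde p\tilde y$ splits the angle $\pi-\psi$ at $\tilde p$ into parts $\alpha$ and $\alpha'$. Choose $\eta$ on a geodesic from $u$ to $\xi$ with $\angle(u,\eta)\le\alpha$ and $\angle(\eta,\xi)\le\alpha'$.

As $x\to z$ we have $a\to0$, so \eqref{good} applies to $y=e_p(a\eta)$. Together with the shortness of $e_p$, it gives
\[
|qx|\le|qy|+|yx|\le|\tilde q\tilde y|+|\tilde y\tilde x|=\side(|qz|,|zx|,\tangle(z;p,x)).
\]
Thus $\tangle(z;q,x)\le\tangle(z;p,x)$ for all $x$ near $z$. Since $z$ is $p$-good, it is $q$-good.

\smallskip
\emph{If $z$ lies between $q$ and $p$, and $z$ is $q$-good, then $p$ is $q$-good.}

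Let $u^-,u^+\in\Lambda_z$ be the directions in \eqref{good} for $q$ and for $p$. The point $e_z(au^-)$ is within $|qz|-a$ of $q$, so its distance from $p$ is at least $s+a$. Hence $\angle(u^-,u^+)=\pi$. It follows that $\tangle(z;q,z')+\tangle(z;p,z')\le\pi$ for all $z'$ near $z$. By Alexandrov's lemma,
\begin{equation}\label{alex}
\tangle(p;q,z')\le\tangle(p;z,z').
\end{equation}

Write $z=e_p(su)$, and let $x=e_p(a\xi)$ with $a$ small. Draw the hinge $\tilde q\tilde p\tilde x$ with sides $|qp|$ and $a$, and with angle $\varphi=\angle(u,\xi)$. Let $\tilde z'$ be the point of the segment $\tilde q\tilde x$ at distance $s$ from $\tilde p$. Let $\alpha\le\varphi$ be the angle $\tilde q\tilde p\tilde z'$. Take $\eta$ on a geodesic from $u$ to $\xi$ with $\angle(u,\eta)=\alpha$, and put $z'=e_p(s\eta)$.

As $a\to0$ we have $\alpha\to0$ uniformly in $\xi$, so \eqref{alex} applies to $z'$. Since $e_p$ is short, $\tangle(p;z,z')\le\alpha$ and $|z'x|\le|\tilde z'\tilde x|$. By \eqref{alex} and $|pz'|=s$, we get $|qz'|\le|\tilde q\tilde z'|$. Adding the two distance estimates gives $|qx|\le|\tilde q\tilde x|$, which is \eqref{good} at $p$.

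\smallskip
By hypothesis, an initial interval of $\sigma$ consists of $q$-good points, apart from $q$ itself. The second claim shows that the endpoint of a maximal such interval is $q$-good. The first shows that the interval can be prolonged unless this is the end of $\sigma$. Hence every point $z\ne q$ in our range of distances is $q$-good.

Now let $c$ be a shortest path with interior point $z=c(0)\ne q$. For small $h>0$, write $c(\pm h)=e_z(h\xi_\pm(h))$. Since $e_z$ is short, $\xi_+(h)$ and $\xi_-(h')$ are antipodal for all $h,h'$. So $\xi_\pm$ do not depend on $h$, and $\angle(u,\xi_+)+\angle(u,\xi_-)=\pi$.

By \eqref{good}, near $0$ the function $|q\,c(t)|$ is bounded above by the distance from a point to a geodesic in the $\kappa$-plane, with equality at $t=0$. This is trivially so when $z=q$. Let $\mathrm{md}_\kappa$ be the solution of $y''+\kappa y=1$ with $y(0)=y'(0)=0$. Then $f(t)=\mathrm{md}_\kappa|q\,c(t)|$ satisfies $f''+\kappa f\le1$ in the barrier sense. This inequality characterizes curvature $\ge\kappa$; see \cite[Chapter 8]{AKP2}.
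\end{proof}

\begin{proof}[Proof of Theorem C]
We use induction on $\dim X$. Clearly (2) implies (1).

Assume (1). The tangent cones of $\hat U$ have nonnegative curvature. By Lemma \ref{cones}, each link is therefore one point, two points, or a connected set whose completion has curvature $\ge1$ and diameter $\le\pi$. A one-dimensional link of this kind is an arc of length $\le\pi$ or a circle of length $\le2\pi$, and its own links have at most two points. To links of higher dimension we apply the induction hypothesis. This gives (3).

Assume (3). By induction on links, the local dimension of $U$ is locally constant. So it is a constant $k\ge2$, and all links of $U$ are connected of dimension $k-1$. Their completions have curvature $\ge1$ and diameter $\le\pi$. This holds by assumption if $k=2$, and by induction if $k>2$. Thus their triangles have perimeter at most $2\pi$, and Lemma \ref{cones} provides $Y=\hat U$ with the data needed for Lemma \ref{compare}.

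It remains to check that each $z\in B(y,r_y)\setminus\{y\}$ is $y$-good. The radial segment from $z$ to $y$ projects to a shortest path in $X$. Write a point of this segment close to $z$ as $e_z(a_0u)$. The image $\bar u$ of $u$ in $S_{\Pi(z)}X$ is then the direction of the projected path. The map $\xi\mapsto\bar\xi$ from $\Lambda_z$ to $S_{\Pi(z)}X$ is short. For $x=e_z(a\xi)$ with $a$ small, \eqref{radial} and hinge comparison in $X$ give
\[
|yx|=|\Pi(y)\Pi(x)|\le\side(|yz|,a,\angle(\bar u,\bar\xi))\le\side(|yz|,a,\angle(u,\xi)).
\]
Lemma \ref{compare} and the globalization theorem now give (2).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $U$ be a stratum of dimension $k$. At a point of $U$, the link is the unit sphere of the Euclidean factor. This is a stratum of the space of directions if $k\ge2$, and a pair of points if $k=1$. At any other point $p$ of the closure, all points of $U_p$ have rank $k-1$, so each link is again a stratum. Hence every iterated link is a pair of points or a single stratum in a leaf space of a sphere. Lemma \ref{edge} gives condition (3) of Theorem C.
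\end{proof}

\begin{proof}[Proof of Theorem B]
Since $E$ is closed, $\hat E$ is just $E$ with its length metric. Let $k=\dim E$. A punctured neighborhood of $p$ in $E$ is homeomorphic to $E_p\times\R$. So $E_p$ is a homology manifold with the homology of $\Sph^{k-1}$, and the same argument applies to the iterated links. In particular they are connected or consist of two points, and the one-dimensional ones are circles. Passing to a link preserves the codimension. These circles are therefore unions of strata in three-dimensional leaf spaces of spheres, and Theorem \ref{circle} gives condition (3) of Theorem C.
\end{proof}

\begin{rem}
Suppose that $\curv X\ge1$, and let $U$ be a $k$-dimensional stratum or an extremal subset as in Theorem B, with $k\ge2$. Volume comparison in $\hat U$ gives $\vol U\le\vol\Sph^k$, with equality only if $\hat U$ is the unit sphere. For boundaries, the equality case is the subject of the lens theorem of \cite{GMP}.
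\end{rem}

\begin{thebibliography}{LMPS}

\bibitem[AKP1]{AKP} S. Alexander, V. Kapovitch and A. Petrunin, \emph{An optimal lower curvature bound for convex hypersurfaces in Riemannian manifolds}, Illinois J. Math. 52 (2008).

\bibitem[AKP2]{AKP2} S. Alexander, V. Kapovitch and A. Petrunin, \emph{Alexandrov geometry: foundations}, Amer. Math. Soc., 2024.

\bibitem[BCW]{BCW} R. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019).

\bibitem[Bo]{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).

\bibitem[BGP]{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).

\bibitem[dCW]{dCW} M. do Carmo and F. Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. 4 (1970).

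\bibitem[De]{De} A. Deruelle, \emph{Smoothing out positively curved metric cones by Ricci expanders}, Geom. Funct. Anal. 26 (2016); arXiv:1502.07921.

\bibitem[GS]{GS} P. Gianniotis and F. Schulze, \emph{Ricci flow from spaces with isolated conical singularities}, Geom. Topol. 22 (2018); arXiv:1610.09753.

\bibitem[GMP]{GMP} K. Grove, A. Moreno and P. Petersen, \emph{The boundary conjecture for leaf spaces}, Ann. Inst. Fourier 69 (2019); arXiv:1804.01656.

\bibitem[GW]{GW} K. Grove and B. Wilking, \emph{A knot characterization and 4-manifolds with nonnegative curvature and circle actions}, Geom. Topol. 18 (2014).

\bibitem[HS]{HS} J. Harvey and C. Searle, \emph{Orientation and symmetries of Alexandrov spaces with applications in positive curvature}, J. Geom. Anal. 27 (2017).

\bibitem[KL]{KL} V. Kapovitch and A. Lytchak, \emph{The structure of submetries}, Geom. Topol. 26 (2022); arXiv:2007.01325.

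\bibitem[La]{La} Y. Lai, \emph{A family of 3D steady gradient solitons that are flying wings}, J. Differential Geom. 126 (2024).

\bibitem[Le]{Le} N. Lebedeva, \emph{The boundary conjecture for Alexandrov spaces}, arXiv:2612.22842.

\bibitem[LMPS]{LMPS} N. Lebedeva, V. Matveev, A. Petrunin and V. Shevchishin, \emph{Smoothing 3-dimensional polyhedral spaces}, Electron. Res. Announc. Math. Sci. 22 (2015).

\bibitem[LT]{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010).

\bibitem[MR]{MR} R. Mendes and M. Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications to smooth basic functions}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[PP]{PP} G. Perelman and A. Petrunin, \emph{Extremal subsets in Aleksandrov spaces and the generalized Liberman theorem}, St. Petersburg Math. J. 5 (1994).

\bibitem[Pe]{Pe} A. Petrunin, \emph{Applications of quasigeodesics and gradient curves}, in: Comparison geometry, MSRI Publ. 30, 1997.

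\bibitem[Po]{Po} A. V. Pogorelov, \emph{Extrinsic geometry of convex surfaces}, Amer. Math. Soc., 1973.

\bibitem[Si]{Si} M. Simon, \emph{Ricci flow of non-collapsed three manifolds whose Ricci curvature is bounded from below}, J. Reine Angew. Math. 662 (2012).

\end{thebibliography}

\end{document}
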